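\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\newcommand\ct{\operatorname{ct}}
\newcommand\lct{\operatorname{lct}}
\newcommand\vol{\operatorname{vol}}
\newcommand\ord{\operatorname{ord}}
\newcommand\mult{\operatorname{mult}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\dv{\operatorname{div}}
\newcommand\cO{{\mathcal O}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}

\begin{document}
\title{On canonical thresholds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
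We show that, in every dimension, canonical thresholds computed by divisors with no subvariety of relatively small degree have bounded numerators. We also prove the gap conjecture for such divisors, and we reduce the case of divisors of large volume to lower dimension. As a consequence, the ascending chain condition for fourfold canonical thresholds can fail only along exceptional divisors containing subvarieties whose degrees tend to zero.
\end{abstract}

\maketitle

\section{introduction}

Let $X$ be a $\bQ$-factorial terminal variety and let $S$ be an effective integral divisor. The canonical threshold $\ct(X,S)$ is the largest $c$ for which $(X,cS)$ is canonical. It is one of the invariants that drive the Sarkisov program \cite{Corti}, and the main open problem about it is the following.

\begin{conj}\label{conj}
The set $\mathcal{T}_n^{\textup{can}}$ of canonical thresholds in dimension $n$ satisfies the ascending chain condition (ACC).
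\end{conj}

Conjecture \ref{conj} is closely tied to the \emph{gap conjecture}, which says that minimal log discrepancies do not accumulate to $1$ from below. Both are consequences of Shokurov's ACC conjecture for minimal log discrepancies. By \cite{Sho04} and the recent proof of lower semicontinuity \cite{Landi}, that conjecture would also give the termination of flips.

Conjecture \ref{conj} was proved for $n=3$ by J.-J. Chen \cite{Chen}. The gap conjecture for threefolds is due to Jiang \cite{Jiang} (see also \cite{LX}), and for threefold pairs to Han, Liu and Luo \cite{HLL}. These proofs rest on the classification of threefold terminal singularities or of their divisorial contractions, and nothing similar is available when $n\ge 4$. Results such as \cite{CL} hold in every dimension, but they assume that the ambient pairs are bounded.

In this article we make no assumption on the ambient singularity, and instead study the divisor computing the threshold. We do not prove Conjecture \ref{conj} in full, even for $n=4$. We treat two classes of divisors, and in dimension four we describe the class that remains.

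Let $\sigma\colon Y\to X$ contract a prime divisor $E$ to a point, with $-E$ ample over $X$. Put $L=-E|_E$ and $\vol(E)=L^{n-1}$. The \emph{degree} of a subvariety $V\subset E$ of dimension $d$ is $L^d\cdot V$. For $0<\theta\le 1$, we say that $E$ is \emph{$\theta$-thick} if
\[
(L^d\cdot V)^{1/d}\ \ge\ \theta\,\vol(E)^{1/(n-1)}
\]
for every subvariety $V\subset E$ of dimension $d\ge1$. This condition is unchanged if $L$ is rescaled. We do not require $E$ to be normal or $(Y,E)$ to be log canonical.

\begin{thm}\label{numerator}
For every $n$ and $\theta$ there is an integer $N$ with the following property. If $\ct(X,S)$ is computed by an $n$-dimensional divisorial contraction to a point with $\theta$-thick exceptional divisor, then $\ct(X,S)=a/m$ for positive integers $a$ and $m$ with $a\le N$. In particular, the set $\mathcal{T}_{n,\theta}^{\textup{can}}$ of these thresholds satisfies the ACC.
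\end{thm}

In \cite{Chen}, Kawakita's classification is used to split $\mathcal{T}_3^{\textup{can}}$ into the fractions with numerator at most $4$ and the thresholds computed by certain series of weighted blow ups. Theorem \ref{numerator} is an analogue of the first part in all dimensions. It does not cover the second part, since the blow ups with weights $(1,\alpha,\beta)$ are not uniformly thick.

We call a divisor over a klt pair \emph{extremal} if it is an exceptional divisor on the canonical modification of the pair (see Section 2). Every klt pair which is not canonical has such a divisor. We write $A(E,X,B)$ for the log discrepancy.

\begin{thm}\label{gap}
Fix $n$, $\theta$ and a set $I\subset(0,1)$ satisfying the descending chain condition (DCC). There is $\delta>0$ with the following property. Let $(X,B)$ be a $\bQ$-factorial klt pair of dimension $n$ with coefficients in $I$, and let $E$ be a $\theta$-thick extremal divisor over a closed point. Then $A(E,X,B)\le 1-\delta$.
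\end{thm}

The next result has no thickness assumption. It says that a divisor of large volume can be spread over a centre of positive dimension at a small cost in log discrepancy.

\begin{thm}\label{drop}
For every $n\ge 2$ there is a constant $C_n$ with the following property. Let $(X,B)$ be a $\bQ$-factorial klt pair of dimension $n$, and let $E$ be a divisor over a closed point $x$ such that
\[
\tfrac34<A(E,X,B)\le1\quad\text{and}\quad\kappa:=C_n\vol(E)^{-1/n}\le\tfrac14 .
\]
After shrinking $X$ around $x$, there is a projective birational morphism $X'\to X$ such that, with $B'$ the strict transform of $B$:
\begin{enumerate}
\item $(X',B')$ is $\bQ$-factorial and klt;
\item $E$ is exceptional over $X'$, and its centre on $X'$ has positive dimension;
\item $A(E,X',B')\ge A(E,X,B)-\kappa$.
\end{enumerate}
\end{thm}

Every canonical threshold which is not of the form $1/m$ is computed by a divisor that is extremal for $(X,c'S)$ for values $c'$ arbitrarily close to the threshold. We say that such a divisor computes the threshold \emph{extremally}. Combining Theorems \ref{gap} and \ref{drop} with \cite{HLL}, we obtain the following statement about arbitrary fourfolds.

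\begin{thm}\label{fourfold}
Suppose that $\ct(X_i,S_i)$ is a strictly increasing sequence of fourfold canonical thresholds, computed extremally by divisors $E_i$. Then, for $i\gg0$, the centre of $E_i$ is a point, the volumes $\vol(E_i)$ are bounded, and there are subvarieties $V_i\subset E_i$ of positive dimension whose degrees tend to zero.

In particular, the ACC holds for the set $\mathcal{T}_{4}^{\textup{can}}(\ell)$ of fourfold thresholds computed extremally by a divisor over a point all of whose subvarieties have degree at least $\ell$, for any fixed $\ell>0$.
\end{thm}

The last condition holds when the Cartier index of $E$ is bounded, but it is weaker than that. For example, the weighted blow up of the terminal point $\frac1r(1,1,1,-1)$ with weight $\frac1r(1,1,1,r-1)$ has $E=\bP(1,1,1,r-1)$ and $L=\cO(r)$. All degrees are at least $1$, while the index and the volume are unbounded.

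We now explain the proofs. A terminal variety is smooth in codimension two, so its Weil divisors restrict to integral Weil divisors on the normalization of $E$. Theorems \ref{numerator} and \ref{gap} therefore reduce to a lower bound for the degree of an $\bR$-effective Weil divisor on a variety with arbitrary singularities. We get this bound by counting the degrees that adjoint divisors can have. The passage to a bounded birational model in this argument follows \cite{HMX13,Bir19}.

For Theorem \ref{drop}, large volume gives functions of small order along $E$ with high multiplicity at any given point of $E$. We run a minimal model program for the ideal that they generate. If the centre of $E$ remained a point, Zhuang's uniform Izumi inequality \cite{Zhuang} would make all these functions too singular along one and the same valuation. The principle that large volume forces a fibration goes back to Hwang and Keum \cite{HK}. What we need in addition is control of the canonical class.

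Section 2 fixes notation and states the results we quote. Section 3 proves the bound on degrees. Section 4 treats thick divisors, and Section 5 treats divisors of large volume and fourfolds. Section 6 lists what is left open.

\section{Notations and Conventions.}

We work over $\bC$, and varieties are quasi-projective. We follow \cite{KM} for singularities of pairs. Boundaries may have real coefficients, and $B_W$ denotes the strict transform of $B$ on a birational model $W$. A \emph{divisorial contraction} $\sigma\colon Y\to X$ is a projective birational morphism of terminal varieties whose exceptional locus is a prime divisor $E$, with $-K_Y$ ample over $X$. If
\[
K_Y=\sigma^*K_X+aE,\qquad \sigma^*S=S_Y+mE,
\]
then $\sigma$ \emph{computes} $\ct(X,S)$ when $\ct(X,S)=a/m$.

We use the negativity lemma and Kawamata--Viehweg vanishing freely. By \cite{BCHM}, a $\bQ$-factorial klt pair which is projective and birational over $X$ has a minimal model and an ample model over $X$. Moreover, let $(X,B)$ be $\bQ$-factorial and klt, and let $E$ be an exceptional divisor with $A(E,X,B)\le1$. Then there is a $\bQ$-factorial $Y\to X$ which extracts only $E$ and on which $-E$ is relatively ample. Thickness, degrees and $\vol(E)$ always refer to this model. If the centre of $E$ is a closed point $x$, then the colength of $\{f\in\cO_{X,x}\mid \ord_Ef>s\}$ is asymptotic to $\vol(E)s^n/n!$ as $s\to\infty$.

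Let $(X,B)$ be klt, and let $W\to X$ be a log resolution on which $\Supp B_W$ is smooth. The ample model $X^c$ of $(W,B_W)$ over $X$ does not depend on $W$. It is the \emph{canonical modification} of $(X,B)$, and its exceptional divisors are the \emph{extremal} divisors. By the negativity lemma they have log discrepancy less than $1$. If $X$ is $\bQ$-factorial and $(X,B)$ is not canonical, then there is at least one.

\begin{lem}\label{move}
Assume that $X$ is affine and that $E$ is extremal. Let $W$ be as above, with a morphism $p\colon W\to X^c$. For a general point $z\in E\subset W$ and any curve $\gamma\subset E$ through $z$, there is an effective $\Delta\sim_\bR K_W+B_W$ with $z\in\Supp\Delta$ and $\gamma\not\subset\Supp\Delta$.
\end{lem}

\begin{proof}
The divisor $K_W+B_W$ is the pullback of an ample $\bR$-divisor on $X^c$ plus an effective $p$-exceptional divisor, and $p$ is an isomorphism near $z$.
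\end{proof}

Let $c=\ct(X,S)$ be finite and not of the form $1/m$. Then $(X,c'S)$ is klt and not canonical for all $c'$ slightly larger than $c$. A klt pair has only finitely many exceptional divisors of log discrepancy at most $1$. Hence one divisor $E$ is extremal for a sequence of values $c'$ decreasing to $c$, and it satisfies $A(E,X,cS)=1$. This shows that $c$ is computed extremally.

We quote the following results. In the first one, $Z$ is a normal projective variety of dimension $e$.

\begin{thm}\label{positivity}
Let $H$ be an ample $\bQ$-Cartier divisor on $Z$.
\begin{enumerate}
\item \cite[Theorem 3.1]{EKL} If $(H^d\cdot V)^{1/d}\ge d\alpha$ for every subvariety $V$ of dimension $d\ge1$, then the Seshadri constant of $H$ at a very general point is at least $\alpha$.
\item \cite{MM}, \cite[II.5.8]{Kol96} If $K_Z\cdot H^{e-1}<0$, then $Z$ contains a curve $\gamma$ with
\[
H\cdot \gamma\le \frac{2e\,H^e}{-K_Z\cdot H^{e-1}}.
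\]
\item \cite[Theorem 2.2.15]{Laz} If $P$ and $Q$ are nef and $P^e>e\,P^{e-1}\cdot Q$, then $P-Q$ is big.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Corollary 3.5]{Zhuang}}]\label{izumi}
There is $c_n>0$, depending only on $n$, with the following property. Let $x$ be a closed point of an $n$-dimensional klt pair $(X,\Gamma)$ with rational coefficients. Let $\xi$ be the valuation centred at $x$ which minimizes the normalized volume. Then
\[
\lct_x(X,\Gamma;D)\ \ge\ c_n\,\frac{A(\xi,X,\Gamma)}{\xi(D)}
\]
for every effective $\bQ$-Cartier divisor $D$.
\end{thm}

\begin{thm}[\cite{Ale93,HLL}]\label{lowgap}
For every DCC set $I\subset(0,1)$ there is $\delta_0>0$ with the following property. No klt pair of dimension $2$ or $3$ with coefficients in $I$ has minimal log discrepancy in $(1-\delta_0,1)$ at a closed point.
\end{thm}

\begin{lem}[{cf. \cite[Lemma 3.7.7]{BCHM}}]\label{dioph}
Let $\beta\in\bR^k$ and $\eta>0$. Then $\beta$ is a convex combination of rational vectors $\beta'$, each of which has a positive integer $q$ with $q\beta'\in\bZ^k$ and $q\|\beta'-\beta\|_\infty<\eta$.
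\end{lem}

\section{degrees of Weil divisors}

Let $Z$ be a normal projective variety of dimension $e\ge1$ with an ample $\bQ$-Cartier $\bQ$-divisor $H$. For an $\bR$-divisor $D$, not necessarily $\bR$-Cartier, put $\deg D=H^{e-1}\cdot D$. Nothing is assumed about the singularities of $Z$.

\begin{prop}\label{degree}
Fix $e$, a real number $C\ge1$ and a DCC set $I\subset(0,1)$. There is $\delta>0$ with the following property. Let $\Sigma$ be a reduced divisor on $Z$, and suppose that
\begin{enumerate}
\item $H^e\le C$, and $H^{\dim V}\cdot V\ge 1/C$ for every subvariety $V$;
\item $\deg K_Z\le C$ and $\deg\Sigma\le C$;
\item the coefficients of $H$ are integers outside $\Sigma$.
\end{enumerate}
Let $D=D_0+\sum_{j=1}^kb_jD_j$, where $D_0$ is integral, $k\le C$, $b_j\in I$, and the $D_j$ are components of $\Sigma$, possibly repeated. If $D$ is $\bR$-linearly equivalent to a nonzero effective $\bR$-divisor, then $\deg D\ge\delta$.
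\end{prop}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $e$ and $C$. We use the same letter for a $\bQ$-Cartier divisor and its pullbacks.

We first construct a bounded birational model. Let $\mu\colon\tilde Z\to Z$ be a log resolution of $(Z,\Supp H)$. By Theorem \ref{positivity}(1), the Seshadri constant of $H$ at a very general point is at least $1/(eC)$. Fix a bounded integer $m>2e^2C$. By vanishing on the blow up of two very general points, $|K_{\tilde Z}+\lceil m\mu^*H\rceil|$ separates these points. Hence it defines a birational map.

After further blowing up, the movable part $M$ of this system is free. It defines a birational morphism $\varphi\colon\tilde Z\to\bar Z$ onto a subvariety of projective space, and
\[
M\cdot H^{e-1}\le\deg(K_Z+\lceil mH\rceil)\le(m+2)C .
\]
By Theorem \ref{positivity}(3), $aH-M$ is big for a bounded $a$. Thus $M^e$ is bounded, and $\bar Z$ belongs to a bounded family.

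Resolve this family after stratifying its base. We obtain a resolution $Z'\to\bar Z$ and a very ample divisor $H'$ on $Z'$ such that $(Z',H')$ belongs to a bounded family and $a'M-H'$ is big for a bounded $a'$. After increasing $a$, we may assume that $aH-H'$ is big. We may also assume that $\varphi$ factors through $\psi\colon\tilde Z\to Z'$. Below we replace $\tilde Z$ by higher resolutions whenever necessary.

Choose $e+1$ general sections of $M$. They define a generically finite morphism $\tilde Z\to\bP^e$. Its ramification divisor is linearly equivalent to $K_{\tilde Z}+(e+1)M$ and contains every divisor contracted by $\varphi$. Therefore the prime divisors of $Z$ which are contracted by $\varphi$ have bounded total degree. We add them to $\Sigma$. Then $\deg\Sigma$ is still bounded, and by (1) so is the number of components of $\Sigma$.

\begin{claim}\label{mobile}
Fix $C_1$. Let $G$ run over the general members of linear systems on $Z$ which have no fixed component and have degree at most $C_1$. Then the number of values of $\deg G$ is bounded in terms of $e$, $C$ and $C_1$.
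\end{claim}

\begin{proof}[Proof of the Claim]
We may assume that the strict transform $\tilde G$ is free on $\tilde Z$. Put $G'=\psi_*\tilde G$. Since $\tilde G$, $H$ and $H'$ are nef and $aH-H'$ is big,
\[
d':=G'\cdot H'^{\,e-1}\le a^{e-1}\,\tilde G\cdot H^{e-1}\le a^{e-1}C_1 .
\]
Effective divisors of bounded degree on the members of a bounded family of smooth polarized varieties are parametrized by a scheme of finite type. Hence there are boundedly many possibilities for the numerical class of $G'$.

Write
\[
\mu_*\psi^*G'=G+\sum_T n_TT,
\]
where $T$ runs over the prime divisors of $Z$ which are exceptional over $Z'$. These are components of $\Sigma$, and the $n_T$ are non-negative integers. The degree of the left side is $\psi^*G'\cdot H^{e-1}$, so it depends only on the numerical class of $G'$. It is at most $d'aH^e$, because $d'H'-G'$ is linearly equivalent to an effective divisor. Since $\deg T\ge1/C$, the integers $n_T$ are bounded. The claim follows.
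\end{proof}

We call an integral divisor $P$ on $Z$ \emph{small} if $P\sim_\bR\Delta+\Gamma$, where $\Delta\ge0$, $\deg\Delta<1/C$ and $-\Sigma\le\Gamma\le\Sigma$.

\begin{claim}\label{small}
There is a bounded integer $N$ such that the degrees of small divisors on $Z$ take at most $N$ values.
\end{claim}

\begin{proof}[Proof of the Claim]
Put $\Delta_1=\Delta+\Gamma+\Sigma\ge0$. By (1) we have $\lfloor\Delta\rfloor=0$, so $\lfloor\Delta_1\rfloor$ is supported on $\Sigma$. Write $P+\Sigma=\Delta_1+\Phi$, where $\Phi$ is a real combination of principal divisors. We may assume that $\mu$ is a log resolution of $(Z,\Delta_1)$. The integral divisor
\[
\tilde P=\lceil\mu_*^{-1}\Delta_1+\mu^*\Phi\rceil-\mu_*^{-1}\lfloor\Delta_1\rfloor
\]
is $\bR$-linearly equivalent to a simple normal crossing divisor with coefficients in $[0,1)$, and $\mu_*\tilde P=P+\Sigma-\lfloor\Delta_1\rfloor$.

For $j\ge1$, the higher cohomology and the higher direct images under $\varphi$ of $K_{\tilde Z}+\tilde P+jM$ vanish. By Castelnuovo--Mumford regularity, the sheaf $\varphi_*\cO(K_{\tilde Z}+\tilde P+(e+1)M)$ is globally generated. So $|K_{\tilde Z}+\tilde P+(e+1)M|$ is not empty, and its fixed components are contracted by $\varphi$. Pushing forward to $Z$ gives
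\[
K_Z+P+\Sigma+(e+1)\mu_*M\ \sim\ G+G_1 .
\]
Here $G$ is a general member of a system without fixed components (possibly $G=0$), and $G_1$ is an effective integral divisor supported on $\Sigma$.

The degree of the left side is bounded above. Hence there are boundedly many choices for $G_1$, and by Claim \ref{mobile} there are boundedly many choices for $\deg G$. The terms on the left other than $P$ are fixed, so the claim follows.
\end{proof}

Suppose now that the proposition fails. Then there is a sequence of data with $\deg D\to0$. We omit the index of the sequence from the notation. After passing to a subsequence, $k$ is constant and each $b_j$ is non-decreasing, with limit $\beta_j$. For $\beta'\in\bR^k$ put
\[
D(\beta')=D_0+\sum_j\beta_j'D_j .
\]
Then $D(\beta)\sim_\bR\Delta$ for some nonzero effective $\Delta$, and $\deg\Delta\to0$.

Apply Lemma \ref{dioph} to $\beta$ with $\eta=1/((k+1)N)$. Let $\beta'$ be one of the resulting vectors, with its integer $q$. For $s=0,1,\dots,N$ the divisor
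\[
sqD(\beta')\ \sim_\bR\ sq\Delta+\sum_j sq(\beta_j'-\beta_j)D_j
\]
is integral, and far enough along the sequence it is small. By Claim \ref{small}, two of these $N+1$ divisors have the same degree. Therefore $\deg D(\beta')=0$. Taking the convex combination gives $\deg\Delta=\deg D(\beta)=0$, a contradiction.
\end{proof}

\section{canonical thresholds in $\mathcal{T}_{n,\theta}^{\textup{can}}$}

In this section $\sigma\colon Y\to X$ contracts a $\theta$-thick divisor $E$ to a point. Put $e=n-1$ and let $Z$ be the normalization of $E$. Choose a rational function $t$ with $\ord_Et=1$, and represent $L$ on $Z$ by the $\bQ$-divisor $(\dv t-E)|_Z$. Set
\[
\lambda=(L^e)^{1/e},\qquad H=\lceil1/\lambda\rceil L .
\]
Degrees of divisors on $Z$ are taken with respect to $H$.

\begin{lem}\label{setup}
Suppose that $K_Z+\Theta\sim_\bR-\alpha L$, where $\Theta\ge0$ and $\alpha\ge\frac12$. Then $\alpha\lambda\le 2e/\theta$. Moreover, there is $C=C(n,\theta)$ such that
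\[
H^e\le C,\qquad \deg K_Z<0,\qquad \deg\Theta\le C,
\]
and $H^{\dim V}\cdot V\ge1/C$ for every subvariety $V\subset Z$.
\end{lem}

\begin{proof}
Since $Z\to E$ is finite and birational, the inequalities defining thickness hold on $Z$ as well. We have $-K_Z\cdot L^{e-1}\ge\alpha L^e$. Theorem \ref{positivity}(2) therefore gives a curve $\gamma$ with $\theta\lambda\le L\cdot\gamma\le2e/\alpha$. It follows that
\[
1\le(H^e)^{1/e}\le1+\lambda\le1+4e/\theta .
\]
Thickness now gives $H^d\cdot V\ge\theta^d$ for every $V$ of dimension $d$. Applying Theorem \ref{positivity}(2) to $H$, we get $\deg\Theta\le-\deg K_Z\le2eH^e/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numerator}]
Write $K_Y=\sigma^*K_X+aE$ and $\sigma^*S=S_Y+mE$. By adjunction,
\[
K_Z+\Diff_Z(0)\sim_\bQ-(a+1)L
\]
with $\Diff_Z(0)\ge0$. So Lemma \ref{setup} applies with $\alpha=a+1$.

The variety $Y$ is smooth in codimension two. Hence a $\bQ$-Cartier integral divisor on $Y$ not containing $E$ restricts to an integral divisor on $Z$. In particular $L$ and $H$ are integral, and the group
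\[
\Lambda=\{\nu\in\bQ\mid \nu L\text{ is $\bQ$-linearly equivalent to an integral divisor}\}
\]
contains $1$, $a$ and $m$.

Apply Proposition \ref{degree} with $\Sigma=0$ and $k=0$. Since $\deg L=\lambda(H^e)^{(e-1)/e}$, there is $\delta'=\delta'(n,\theta)>0$ such that $\nu\lambda\ge\delta'$ for every positive $\nu\in\Lambda$. Thus $\Lambda=\frac1q\bZ$ for a positive integer $q\le\lambda/\delta'$. Now $\ct(X,S)=qa/qm$, where $qa$ and $qm$ are integers, and
\[
qa\le\frac{(a+1)\lambda}{\delta'}\le\frac{2e}{\theta\delta'} .
\]
Finally, a set of positive fractions with bounded numerators satisfies the ACC.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
We may assume that $X$ is affine and that $A(E,X,B)=1-\varepsilon$ with $0<\varepsilon\le\frac12$. Over $X$ we have $K_Y+B_Y\sim_\bR-\varepsilon E$. Hence
\[
K_Z+\Theta\sim_\bR-(1-\varepsilon)L,\qquad \Theta=\Diff_Z(0)+B_Y|_Z ,
\]
and Lemma \ref{setup} applies. Put $\Sigma=\Supp\Theta$.

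Let $T\subset Z$ be a prime divisor. By adjunction on surfaces (see \cite[Sections 3.3 and 4.1]{Kol13}), the coefficient of $T$ in $\Diff_Z(0)$ is either at least $\frac12$ or zero. In the second case $Y$ and $E$ are smooth at the image of the generic point of $T$. Thus $H$ is integral outside $\Sigma$, and every nonzero coefficient of $\Theta$ is at least $\min(\{\frac12\}\cup I)$. In particular $\deg\Sigma$ is bounded.

The pair $(Y,B_Y)$ need not be terminal, so we pass to a terminal model. Take a log resolution $W\to Y$ which dominates $X^c$ and on which $\Supp B_W$ is smooth. Let $g\colon Y'\to Y$ be a minimal model of $(W,B_W)$ over $Y$. Then $Y'$ is $\bQ$-factorial and terminal. By the negativity lemma,
\begin{equation}\label{neg}
K_{Y'}+B_{Y'}\le g^*(K_Y+B_Y),
\end{equation}
and the difference is $g$-exceptional.

Let $h\colon Z_1\to Z$ be the morphism from the normalization of the strict transform of $E$ on $Y'$. Choose $K_{Y'}$ so that it does not contain $E$, and define
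\[
D=h_*\big((K_{Y'}+B_{Y'})|_{Z_1}\big).
\]
As $Y'$ is smooth in codimension two, $D=D_0+\sum_{j=1}^kb_jD_j$ with $D_0$ integral, $b_j\in I$, and $D_j$ prime, possibly repeated. Here $\sum b_jD_j\le B_Y|_Z\le\Theta$. So the $D_j$ are components of $\Sigma$, and $k$ is bounded in terms of $n$, $\theta$ and $I$.

By Lemma \ref{move}, $K_{Y'}+B_{Y'}$ is $\bR$-linearly equivalent to an effective divisor which passes through a general point of $E$ and does not contain $E$. Hence $D$ is $\bR$-linearly equivalent to a nonzero effective divisor. Proposition \ref{degree} gives $\deg D\ge\delta''$ for some $\delta''=\delta''(n,\theta,I)>0$. On the other hand, \eqref{neg} gives
\[
\deg D\le\varepsilon\deg L\le\varepsilon H^e\le\varepsilon C .
\]
Therefore $\varepsilon\ge\delta''/C$.
\end{proof}

\section{canonical thresholds in $\mathcal{T}_{4}^{\textup{can}}(\ell)$}

We begin with divisors of large volume, in any dimension.

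\begin{proof}[Proof of Theorem \ref{drop}]
Let $c_n$ be as in Theorem \ref{izumi}. Put
\[
N=\lceil(4n+4)/c_n\rceil,\qquad C_n=2N,\qquad \rho=2\vol(E)^{-1/n}.
\]
Then $\kappa=N\rho$, and in particular $\rho\le\frac12$. We may assume that $X$ is affine.

Fix a resolution of $X$ on which $E$ is a divisor. For a closed point $p\in E$ of this resolution, let
\[
\mathfrak a_p=\{f\in\cO_X\mid \mult_pf\ge k\}.
\]
This ideal contains $\mathfrak m_x^k$, and its colength is at most $\binom{k+n-1}{n}$. The colength of $\{f\mid\ord_Ef>\rho k\}$ is asymptotic to $2^nk^n/n!$. Hence we can fix $k$ so large that $\ord_E\mathfrak a_p\le\rho k$ for all $p$.

For a dense open set $U\subset E$, put $\mathfrak u_U=\sum_{p\in U}\mathfrak a_p$. All these ideals contain $\mathfrak m_x^k$, so one of them is minimal. Call it $\mathfrak u=\mathfrak u_U$. It does not change when $U$ is shrunk, and
\[
\ord_E\mathfrak u\le\rho k .
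\]

Let $g\colon W\to X$ be a log resolution of $(X,B)$ and $\mathfrak u$ which dominates the fixed resolution, and write $\mathfrak u\cO_W=\cO_W(-F)$. Choose $s>N/k$ general elements $f_1,\dots,f_s\in\mathfrak u$. With $T$ running over the $g$-exceptional prime divisors, define
\[
\Gamma=B_W+\sum_T\max\{\tfrac12,\,1-A(T,X,B)\}\,T,\qquad
\Lambda=\frac N{ks}\sum_{j=1}^s(\dv f_j-F).
\]
The pair $(W,\Gamma+\Lambda)$ is klt, and
\[
K_W+\Gamma=g^*(K_X+B)+\Xi,\qquad \Xi=\sum_T\max\{A(T,X,B)-\tfrac12,\,0\}\,T .
\]
Thus $K_W+\Gamma+\Lambda$ is numerically equivalent over $X$ to the exceptional divisor $\Xi-\frac NkF$.

Let $X'$ be a $\bQ$-factorial minimal model of $(W,\Gamma+\Lambda)$ over $X$, and denote push-forwards to $X'$ by a prime. Statement (1) is clear. By the negativity lemma,
\begin{equation}\label{cost}
0\le\Xi'\le\tfrac NkF'.
\end{equation}
The coefficient of $E$ in $\Xi-\frac NkF$ is greater than $\frac14-\kappa\ge0$. By \eqref{cost}, $E$ is not a divisor on $X'$.

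For nonzero $f\in\mathfrak u$, the divisor $D_f=\dv_{X'}f-F'$ is effective. Hence $\ord_EF'\le\ord_E\mathfrak u\le\rho k$. Together with \eqref{cost}, this gives
\[
A(E,X,B)-\kappa\le A(E,X',\Gamma')\le A(E,X,B)\le1 .
\]
Since $B'\le\Gamma'$, statement (3) follows.

It remains to show that the centre of $E$ on $X'$ has positive dimension. Suppose that it is a closed point $x'$. Choose a $\bQ$-divisor $0\le\Gamma''\le\Gamma'$ with $A(E,X',\Gamma'')\le2$. Let $\xi$ be the valuation given by Theorem \ref{izumi} for $x'\in(X',\Gamma'')$, scaled so that $A(\xi,X',\Gamma'')=1$.

Shrink $U$ so that the following hold near each $p\in U$:
\begin{itemize}
\item $E$ is smooth, and $W$ is isomorphic to the fixed resolution;
\item the map $W\dashrightarrow X'$ is a morphism;
\item the pullback of $F'$ and the crepant pullback of the boundary $\Gamma''$ are supported on $E$.
\end{itemize}
Then the valuation $\mult_p$ is centred at $x'$, and
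\[
A(\mult_p,X',\Gamma'')=A(E,X',\Gamma'')+n-1\le n+1 .
\]
For nonzero $f\in\mathfrak a_p$ we have $\mult_pD_f\ge k-\ord_EF'\ge k/2$. Hence
\[
\lct_{x'}(X',\Gamma'';D_f)\le\frac{2n+2}k ,
\]
and Theorem \ref{izumi} yields
\[
\xi(f)\ \ge\ \xi(F')+\frac{c_nk}{2n+2}.
\]
The valuation $\xi$ does not depend on $p$, and the ideals $\mathfrak a_p$ with $p\in U$ generate $\mathfrak u$. So this inequality holds for every $f\in\mathfrak u$, and in particular for $f_1,\dots,f_s$. We conclude that
\[
\xi(\Lambda')\ge\frac{Nc_n}{2n+2}\ge2>A(\xi,X',\Gamma'').
\]
This is impossible, because $(X',\Gamma''+\Lambda')$ is klt. Statement (2) follows.
\end{proof}

The pair $(X',B')$ may have other divisors whose log discrepancies are far below $1$. The next lemma removes them. Passing to a pair with a single non-canonical place is a device used in \cite{Jiang,HL}.

\begin{lem}\label{slice}
Let $E$ be an extremal divisor over an $n$-dimensional klt pair $(X,B)$ with coefficients in $I$. Let $X'\to X$ be projective and birational, with $(X',B_{X'})$ $\bQ$-factorial and klt. Suppose that $E$ is exceptional over $X'$, that its centre on $X'$ has positive dimension, and that $A(E,X',B_{X'})\ge1-\varepsilon$ with $0<\varepsilon<\frac12$.

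Then there is a klt pair of dimension between $2$ and $n-1$, with coefficients in $I$, whose minimal log discrepancy at some closed point lies in $[1-2\varepsilon,1)$.
\end{lem}

\begin{proof}
We may assume that $X$ is affine. Take a log resolution $W$ which dominates $X'$ and $X^c$, and on which $\Supp(B_W+E)$ is smooth. The pair $(W,B_W+2\varepsilon E)$ is canonical and klt. Let $W'$ be a minimal model of it over $X'$.

Over $X'$, the divisor $K_W+B_W+2\varepsilon E$ is numerically equivalent to an exceptional divisor in which $E$ has coefficient at least $\varepsilon$. By the negativity lemma, $E$ is contracted on $W'$. No component of $B_W$ is contracted, and discrepancies do not decrease. Hence $A(E,W',B_{W'})\ge1-2\varepsilon$, and every other exceptional divisor over $(W',B_{W'})$ has log discrepancy at least $1$.

We claim that $A(E,W',B_{W'})<1$. Otherwise $(W',B_{W'})$ is canonical. After replacing $W$ by a higher resolution, we then have a morphism $q\colon W\to W'$ with
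\[
K_W+B_W=q^*(K_{W'}+B_{W'})+R,
\]
where $R$ is effective and $q$-exceptional. Choose a general point $z\in E$ and a curve $\gamma\subset E$ through $z$ which is contracted by $q$. Let $\Delta$ be given by Lemma \ref{move}. Then $\Delta=q^*q_*\Delta+R$. Since $\Delta$ does not contain $E$, neither does $R$, and so $z\notin\Supp R$. Thus $q(z)\in\Supp q_*\Delta$, which forces $\gamma\subset\Supp\Delta$. This contradiction proves the claim.

The centre of $E$ on $W'$ has some dimension $s$ with $1\le s\le n-2$. Cut $W'$ by $s$ general hyperplanes. The minimal discrepancy does not decrease \cite[Lemma 5.17]{KM}, and $E$ induces divisors over closed points with the same log discrepancy as $E$. This gives the required pair.
\end{proof}

\begin{prop}\label{fourgap}
Fix a DCC set $I\subset(0,1)$. There are $\delta_1>0$ and $v>0$ with the following property. Let $E$ be an extremal divisor over a $\bQ$-factorial klt fourfold pair $(X,B)$ with coefficients in $I$. If $A(E,X,B)>1-\delta_1$, then the centre of $E$ is a closed point and $\vol(E)\le v$.
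\end{prop}

\begin{proof}
Let $\delta_0\le1$ be as in Theorem \ref{lowgap}. Put $\delta_1=\delta_0/8$ and $v=(C_4/\delta_1)^4$.

If the centre of $E$ has positive dimension, let $X'=X$. If the centre is a point and $\vol(E)>v$, let $X'$ be given by Theorem \ref{drop}. In both cases Lemma \ref{slice} applies with $\varepsilon=2\delta_1$. It produces a pair of dimension $2$ or $3$ with minimal log discrepancy in $[1-\delta_0/2,1)$. This contradicts Theorem \ref{lowgap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourfold}]
Put $c_i=\ct(X_i,S_i)$. Choose $c_i'\in(c_i,c_{i+1})$ such that $(X_i,c_i'S_i)$ is klt, $E_i$ is extremal for this pair, and
\[
A(E_i,X_i,c_i'S_i)>1-1/i .
\]
The sequence $c_i'$ is increasing. Therefore
\[
I=\{mc_i'\mid m,i\ge1\}\cap(0,1)
\]
is a DCC set, and it contains the coefficients of all the divisors $c_i'S_i$. By Proposition \ref{fourgap}, for $i\gg0$ the centre of $E_i$ is a point and $\vol(E_i)\le v$.

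Let $\ell_i$ be the infimum of the degrees of the positive-dimensional subvarieties of $E_i$. Suppose that $\ell_i\ge\ell>0$ along a subsequence. Since the volumes are bounded, these $E_i$ are $\theta$-thick for some $\theta=\theta(\ell,v)>0$. By Theorem \ref{gap}, their log discrepancies stay away from $1$, which contradicts the choice of $c_i'$. Hence $\ell_i\to0$. The last assertion of the theorem follows at once.
\end{proof}

\section{Summary and open problems}

By Theorem \ref{numerator}, uniformly thick divisorial contractions contribute only fractions with bounded numerators to $\mathcal{T}_n^{\textup{can}}$. By Theorem \ref{drop} and Lemma \ref{slice}, extremal divisors of large volume are governed by the gap conjecture in lower dimension.

The assumption $n=4$ enters Theorem \ref{fourfold} only through Theorem \ref{lowgap}. So the same proof works in dimension $n$ whenever the statement of Theorem \ref{lowgap} holds in all dimensions from $2$ to $n-1$.

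The case we have not settled is that of extremal divisors of bounded volume which contain subvarieties of very small degree. Proposition \ref{degree} fails for them, since a prime divisor of small degree is itself a counterexample. In dimension three such divisors include the weighted blow ups that \cite{Chen} compares with nearby weighted blow ups. It would be useful to have a version of that comparison which needs no coordinates.

\begin{ques}
Let $E_i$ be extremal divisors over klt fourfold pairs with coefficients in a fixed DCC set. Suppose that their log discrepancies tend to $1$ and that they contain subvarieties whose degrees tend to zero. Can these subvarieties be used to construct divisors of smaller log discrepancy?
\end{ques}

\begin{ques}
Can Theorem \ref{fourfold} be proved for $n\ge5$ without assuming the gap conjecture in lower dimension?
\end{ques}

\end{document}
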